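\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Def}{\operatorname{Def}}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Curves of genus $4$ in characteristic $p$: the dimension of the supersingular locus and the Ekedahl--Oort types}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Newton and Ekedahl--Oort stratifications of the moduli space of smooth curves of genus $4$ in characteristic $p$ are studied. The supersingular locus is shown to be pure of dimension $3$ for every $p$. This answers a question of Pries, and implies that every Newton stratum in genus $4$ has the expected dimension. For every $p \ge 5$, each of the fifteen non-superspecial Ekedahl--Oort types is shown to occur for a smooth curve. The proofs combine families of abelian varieties over Lagrangian Grassmannians; the roots of an even unimodular lattice of rank $16$; the variation of periods at a separating node; and a Riemann--Hurwitz count on Moret-Bailly's pencil of genus $2$ curves.
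\end{abstract}

\section{Introduction.}

The purpose of this paper is to determine how the Jacobians of curves of genus $4$ meet the two standard stratifications of the moduli space $\cA_4$ of principally polarized abelian fourfolds. We work over an algebraically closed field $k$ of characteristic $p$. Let $\cM_4$ be the moduli space of smooth curves of genus $4$, and let $\cT \subset \cA_4$ be the closed Torelli locus, whose points are the Jacobians of stable curves of compact type. If $\cS_4 \subset \cA_4$ denotes the supersingular locus, then
\begin{equation}
\dim \cA_4 = 10, \ \ \dim \cT = 9, \ \ \dim \cS_4 = 4,
\label{eqn:1.1}
\end{equation}
and $\cS_4$ is equidimensional, by \cite[Thm. 4.9]{LO98}. This is the first genus in which the Torelli locus is a proper subvariety. \medskip

Kudo, Harashita and Senda \cite{KHS20} proved that the locus $\cM_4^{ss}$ of smooth supersingular curves is nonempty for every $p$. Pries \cite{Pr23} gave a second proof, noting that each component of $\cM_4^{ss}$ has dimension $3$ or $4$, and she asked in \cite[\S 1]{Pr23} whether the dimension is always $3$. The difficulty is that $\cS_4$ has many components when $p$ is large, and each of them must be shown not to lie in $\cT$. Harashita \cite[Cor. 4.4]{Ha22} obtained dimension $3$ for those components of $\cM_4^{ss}$ which contain a non-hyperelliptic superspecial curve, and Dragutinovi\'c \cite{Dr24} settled the case $p=2$. Our first theorem gives the answer in general.

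\begin{thm}
For every prime $p$, no irreducible component of $\cS_4$ is contained in $\cT$. Hence, every irreducible component of $\cM_4^{ss}$ has dimension $3$.
\label{thm:A}
\end{thm}

\begin{cor}
For every prime $p$, each Newton stratum of $\cM_4$ is pure of the same codimension as the corresponding stratum of $\cA_4$. In particular, the three strata of $p$-rank $0$ have dimension
\begin{equation*}
\begin{cases} 5, & \textrm{for the slopes} \ 1/4, \, 3/4,\\
4, & \textrm{for the slopes} \ 1/3, \, 1/2, \, 2/3,\\
3, & \textrm{for the slope} \ 1/2.
\end{cases}
\end{equation*}
\label{cor:A}
\end{cor}

The second stratification is by the isomorphism class of the group scheme $A[p]$. Its sixteen strata $Z_\mu \subset \cA_4$ are indexed by the Ekedahl--Oort types
$$\mu = [\mu_1, \dots, \mu_a], \ \ 4 \ge \mu_1 > \cdots > \mu_a > 0,$$
where $a \ge 0$ is the $a$-number. The stratum $Z_\mu$ is smooth, of pure codimension $|\mu| = \sum \mu_i$. Its closure $\overline Z_\mu$ is a union of strata, and contains $Z_\nu$ whenever the diagram of $\nu$ contains that of $\mu$ (see \cite{Oo01a}, \cite{EG09}). The type $[4,3,2,1]$ is the superspecial one. We write $\cM_4[\mu]$ for the locus of smooth curves whose Jacobians have type $\mu$.

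\begin{thm} Let $p \ge 5$ be a prime.
\begin{enumerate}[(a)]
\item Every type $\mu \neq [4,3,2,1]$ is the type of a smooth curve of genus $4$ in characteristic $p$.

\item If $|\mu| \le 7$, then $\cM_4[\mu]$ is pure of dimension $9-|\mu|$.

\item If $p \ge 7$ and $\mu = [4,3,1]$, then $\cM_4[\mu]$ is pure of dimension $1$.

\item If $\mu = [4,3,2]$, then $\cM_4[\mu]$ has an isolated point.
\end{enumerate}
\label{thm:B}
\end{thm}

The types in part (a) are exactly those whose expected dimension $9-|\mu|$ is nonnegative. The exception in that part cannot be removed, since there is no superspecial curve of genus $4$ for $p=7$, by \cite{KH17}. Thus, exactly fifteen types occur in all characteristics $p \ge 5$. We do not decide whether superspecial curves exist for all $p>7$ (they do for $7<p<20000$, by \cite{KHH20}), nor whether every point of $\cM_4[4,3,2]$ is isolated. \medskip

Zhou \cite{Zh18} realized several of these types under congruence conditions on $p$. The strata in characteristics $2$ and $3$ were studied in \cite{Zh20}, \cite{Dr23} and \cite{Dr24}. For $p=2$ the type $[4,3]$ does not occur, so some restriction on $p$ is needed in Theorem \ref{thm:B}. Our curves of type $[4,3,2]$ are Howe curves \cite{How16}, which were also used in \cite{KHS20}. That paper produces, for $p>3$, a supersingular Howe curve with $a \ge 3$. What we need is one with $a=3$, which is isolated in its stratum. \medskip

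Theorem \ref{thm:A} and parts (b) and (c) of Theorem \ref{thm:B} depend on the following result about the stratum $Z_{[4,3]}$, which has dimension $3$ and lies in $\cS_4$.

\begin{thm}
If $p$ is odd, then no irreducible component of $\overline Z_{[4,3]}$ is contained in $\cT$.
\label{thm:C}
\end{thm}

Each such component is the image of a smooth quadric threefold. We find a line on this quadric along which an elliptic curve splits off, and compare the directions normal to the line with the directions in which Jacobians can approach a product. \medskip

The paper is arranged in the following way. Section 2 describes the families which parametrize the supersingular Ekedahl--Oort strata. In Section 3 we study Jacobians near a product and construct the curves of type $[4,3,2]$. Section 4 contains the proofs of Theorems \ref{thm:A} and \ref{thm:B}, granting Theorem \ref{thm:C}, which is proved in Section 5. \medskip

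All moduli spaces are regarded as stacks. Since $\cA_4$ is smooth, $\cT$ is locally defined by one equation. The Torelli map is proper on the space of curves of compact type, and it maps $\cM_4$ homeomorphically onto the open set of indecomposable points of $\cT$. We write $A^t$ and $h^t$ for the duals of an abelian variety and a homomorphism, and we use a principal polarization to identify $A$ with $A^t$. The relative Frobenius morphism of $A$ is $F_A$, its kernel is $A[F]$, and $dh$ is the map induced by $h$ on Lie algebras. Unless the contrary is stated, $p$ is odd.

\section{Lagrangian families of abelian varieties.}

Fix a supersingular elliptic curve $E$, and let $c \in \{1,2\}$. By an {\it $F$-pair} of dimension $2c$ we mean a polarized abelian variety $(Y,\eta)$ for which
$$Y \cong E^{2c}, \ \ \ker \eta = Y[F] \cong \alpha_p^{2c}.$$
The subgroup schemes $H_P \subset Y[F]$ correspond to the subspaces $P \subset \Lie Y$. There is a nondegenerate alternating form on $\Lie Y$ whose Lagrangian subspaces $P$ are those for which $\eta$ descends to a principal polarization of
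$$A_P = Y/H_P.$$
If $\phi: Y \rightarrow A_P$ is the quotient map, then $\phi^t \phi = \eta$. The $A_P$ are the fibers of a principally polarized abelian scheme $\mathbf{A}$ over the Lagrangian Grassmannian $Q = Q(Y,\eta)$. For $c=1$ we have $Q = \PP^1$, and for $c=2$ the Pl\"ucker embedding makes $Q$ a smooth quadric in $\PP^4$. The space $\Lie Y$ and its form have a natural $\F_{p^2}$-structure, whose Frobenius map we denote by $\tau$. \medskip

For this construction and the following proposition, see \cite{Oo75}, \cite{MB81} and \cite{KO87} when $c=1$, and \cite{Ha10} and \cite{Hoe10} when $c=2$.

\begin{prop} \begin{enumerate}[(a)]
\item Let $c=1$. Then $A_P$ is superspecial for the $p^2+1$ points with $\tau P = P$, and has type $[2]$ otherwise. Every principally polarized supersingular surface which is not superspecial has the form $A_P$, for some $F$-pair.

\item Let $c=2$. The images of the quadrics $Q(Y,\eta)$ in $\cA_4$ are the irreducible components of $\overline Z_{[4,3]}$. The type of $A_P$ is
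\begin{equation*}
\begin{cases} [4,3], & P \cap \tau P = 0,\\
[4,3,1], & P \cap \tau P \ \textrm{is a line not fixed by} \ \tau,\\
[4,3,2], & P \cap \tau P \ \textrm{is a line fixed by} \ \tau,\\
[4,3,2,1], & P = \tau P.
\end{cases}
\end{equation*}
\end{enumerate}
\label{prop:1}
\end{prop}

For $P \in Q$ we put
$$U = U_P = d\phi(\Lie Y) \subset \Lie A_P.$$
This space has dimension $c$. It lies in $\ker d\phi^t$, since $d\eta = 0$; and since $\ker \phi^t \cong \alpha_p^c$, we have
\begin{equation}
U = \ker d\phi^t.
\label{eqn:2.1}
\end{equation}
Write $\eta = \theta F_Y$, where $\theta: Y^{(p)} \rightarrow Y^t$ is an isomorphism. Then $\phi^{(p)} \theta^{-1} \phi^t$ is the Frobenius morphism of $A_P$, whose derivative is zero. Together with \eqref{eqn:2.1}, this gives the exact sequence
$$0 \longrightarrow \mathcal{P} \longrightarrow \Lie Y \otimes \cO_Q \longrightarrow \Lie \mathbf{A} \longrightarrow \mathcal{P}^{(p)} \longrightarrow 0,$$
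where $\mathcal{P}$ is the tautological subbundle. Hence, the Hodge line bundle on $Q$ is
\begin{equation}
\omega = \det(\Lie \mathbf{A})^{-1} \cong \cO_Q(p-1).
\label{eqn:2.2}
\end{equation}

We write $S^2V$ for the symmetric tensors in $V \otimes V$. Recall that the tangent space to the deformation space $\Def(A)$ of a principally polarized abelian variety is $S^2 \Lie A$.

\begin{lem}
The Kodaira--Spencer map $T_PQ \rightarrow S^2 \Lie A_P$ is injective, and its image is $S^2U$.
\label{lem:1}
\end{lem}

\begin{proof}
Put $A = A_P$, and let $\xi \in H^1(A,\cO_A) \otimes \Lie A = \Lie A \otimes \Lie A$ be the class of a tangent vector to $Q$. The map $\phi$ extends to a map from the constant deformation of $Y$ to the deformation $\xi$ of $A$. Thus, the pullback of $\xi$ to $H^1(Y,\cO_Y) \otimes \Lie A$ is zero, which says that $(d\phi^t \otimes 1)\xi = 0$. By \eqref{eqn:2.1} and the symmetry of $\xi$, we obtain $\xi \in S^2U$. \medskip

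If $\xi = 0$, the deformation of $A$ is constant. By the rigidity of homomorphisms, $\phi$ and its kernel are then constant, so the tangent vector is zero. This proves the lemma, since $T_PQ$ and $S^2U$ both have dimension $c(c+1)/2$.
\end{proof}

\begin{lem} Let $(Y,\eta)$ be an $F$-pair and $E'$ a supersingular elliptic curve.
\begin{enumerate}[(a)]
\item For $x,y \in \operatorname{Hom}(E',Y)$, the integers $x^t \eta x$ and $x^t \eta y + y^t \eta x$ are divisible by $p$.

\item If $h: X \rightarrow Y^t$ is a homomorphism of abelian varieties with $dh = 0$, then $h = \eta i$ for a homomorphism $i: X \rightarrow Y$.

\item If $A_P = E' \times B$ as a principally polarized abelian variety, then
$$\Lie E' \not\subset U \ \ \textrm{and} \ \ U \not\subset \Lie B.$$
\end{enumerate}
\label{lem:2}
\end{lem}

\begin{proof}
(a) These endomorphisms of $E'$ are equal to their duals, so they are integers, and their derivatives vanish because $d\eta = 0$. \medskip

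\noindent (b) Since $dh=0$, we can write $h = h' F_X$. Since $k$ is perfect, the map $\theta^{-1}h': X^{(p)} \rightarrow Y^{(p)}$ equals $i^{(p)}$ for some $i: X \rightarrow Y$. Then
$$\eta i = \theta F_Y i = \theta i^{(p)} F_X = h.$$

\noindent (c) Let $j: E' \rightarrow A_P$ be the inclusion, so that $j^tj = 1$, and set $h = \phi^t j$. If $dh = 0$, then (b) gives $\phi^t j = \phi^t \phi i$, whence $j = \phi i$ and $i^t \eta i = 1$. This contradicts (a). Therefore, $dh \neq 0$, and the first assertion follows from \eqref{eqn:2.1}. \medskip

Now write $Y^t \cong E^{2c}$. Some component $E' \rightarrow E$ of $h$ is a separable isogeny. An isogeny of supersingular elliptic curves is separable if and only if its degree is prime to $p$, so the dual of this component is separable as well. Hence, $h^t = j^t \phi$ has nonzero derivative. As $j^t$ is the projection onto $E'$, this is the second assertion.
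\end{proof}

\begin{lem}
If $c=2$, then $D = \{P \in Q: P \cap \tau P \neq 0\}$ is an irreducible surface, whose divisor class is $\cO_Q(p^2+1)$. The images of these surfaces are the irreducible components of $\overline Z_{[4,3,1]}$.
\label{lem:3}
\end{lem}

\begin{proof}
Let $b$ be the symmetric bilinear form defining $Q \subset \PP^4$. Two Lagrangian planes have nonzero intersection if and only if their Pl\"ucker vectors are orthogonal for $b$. Thus, $D$ is cut out by the equation $b(x,\tau x) = 0$, of degree $p^2+1$. At a point $x \in D$, the differential of this equation on $x^\perp/\langle x \rangle$ is $y \mapsto b(y,\tau x)$, which vanishes only if $\tau x \in \langle x \rangle$. It follows that $D$ is a complete intersection surface with finitely many singular points. Hence, it is normal and connected, and so is reduced and irreducible. The last assertion follows from Proposition \ref{prop:1}(b).
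\end{proof}

\section{Degenerations and Howe curves.}

\subsection{Jacobians near a product.}

For a point $x$ on a smooth curve $C$ of positive genus, let
$$v(x) \subset \Lie J(C) = H^0(C,\Omega^1)^*$$
be the line spanned by evaluation at $x$. Thus, $x \mapsto v(x)$ is the canonical map of $C$. \medskip

Let $C_0$ be obtained by gluing two such curves $C_1, C_2$ at the points $x_1, x_2$, and put $J_i = J(C_i)$. The normal space to $\Def(J_1) \times \Def(J_2)$ in $\Def(J_1 \times J_2)$ is $\Lie J_1 \otimes \Lie J_2$. We write $\xi_{12}$ for the component of a tangent vector $\xi$ in this space. Choose a vector $y$ of local equations for $\Def(J_1) \times \Def(J_2)$ whose differential is $\xi \mapsto \xi_{12}$. Let $t$ be the smoothing parameter of the node on $\Def(C_0)$. The Torelli map sends the divisor $t=0$ into the locus $y=0$, and on $\Def(C_0)$ we have
\begin{equation}
y = tG, \ \ \textrm{where} \ G(0) \ \textrm{spans} \ v(x_1) \otimes v(x_2).
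\label{eqn:3.1}
\end{equation}
Over $\mathbb{C}$ this is the classical variational formula for the period matrix; see \cite[Ch. III]{Fa73} and \cite{Ya80}. It says that the induced map of normal spaces
$$T_{x_1}C_1 \otimes T_{x_2}C_2 \longrightarrow \Lie J_1 \otimes \Lie J_2$$
is, up to sign, the tensor product of the derivatives of the two Abel--Jacobi maps. This is an equality between maps of vector bundles on a product of two moduli stacks of pointed curves. These stacks are smooth over $\mathbb{Z}$, so the equality holds in every characteristic.

\begin{prop}
Let $\mathbf{B}$ be a principally polarized abelian scheme over $k[[\varepsilon]]$, with special fiber $J_1 \times J_2$ and Kodaira--Spencer class $\xi$. Assume that $\xi_{12} \neq 0$ and that the generic fiber lies in the closed Torelli locus. Then, after a finite extension of the base, $\mathbf{B}$ is the Jacobian of a stable curve with smooth generic fiber. Its special fiber consists of $C_1$ and $C_2$, glued at points $x_1, x_2$ for which
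$$\xi_{12} \in v(x_1) \otimes v(x_2).$$
\label{prop:2}
\end{prop}

\begin{proof}
By the properness of the Torelli map, $\mathbf{B}$ becomes the Jacobian of a stable curve of compact type over a finite extension $k[[\varpi]]$. The decomposition of a principally polarized abelian variety into indecomposable factors is unique. By Torelli's theorem, the components of positive genus in the special fiber are therefore $C_1$ and $C_2$, and their Jacobians are identified with the $J_i$ up to sign. The signs do not affect the lines $v(x)$. The dual graph is a tree with at most two leaves, so stability excludes rational components. \medskip

Pulling back \eqref{eqn:3.1} gives
$$\varepsilon \xi_{12} + O(\varepsilon^2) = t(\varpi) G(\varpi).$$
Hence $t(\varpi) \neq 0$, and comparing leading coefficients shows that $\xi_{12}$ is a multiple of $G(0)$.
\end{proof}

\subsection{The pencil of genus $2$ curves.}

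In the rest of this section $(Y,\eta)$ is an $F$-pair of dimension $2$. The theta divisors of the surfaces $A_s$, $s \in Q = \PP^1$, form a family of stable curves $C_s$ of genus $2$; this is the pencil of Moret-Bailly \cite{MB81}. Since $\mathbf{A}[2] = Y[2]$ is constant, the six Weierstrass points of the generic fiber are rational over $k(Q)$. We let $w_1, \dots, w_6$ be their images in the hyperelliptic quotient $\PP^1$. Part (a) of the next lemma is due to Moret-Bailly (see also \cite{KO87}).

\begin{lem} \begin{enumerate}[(a)]
\item There are $5p-5$ singular fibers $C_s$. At each of them, the smoothing parameter $t$ of the node is a uniformizer on $Q$.

\item At a singular fiber, a coordinate on $\PP^1$ over $k((t))$ can be chosen so that three of the $w_i$ are units with distinct residues, while the other three lie in $t^2k[[t]]$ and are distinct modulo $t^3$.

\item For all but finitely many $s$, the curve $C_s$ is smooth and $U_s \neq v(x)$ for every Weierstrass point $x$ of $C_s$.
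\end{enumerate}
\label{lem:4}
\end{lem}

\begin{proof}
(a) At a singular fiber we have $A_s = E_1 \times E_2$. By Lemma \ref{lem:2}(c), the line $U_s$ is different from $\Lie E_1$ and $\Lie E_2$. Thus, Lemma \ref{lem:1} gives $\xi_{12} \neq 0$, and \eqref{eqn:3.1} shows that $t$ is a uniformizer. The number of singular fibers is now given by Mumford's relation $10 \deg \omega = \delta_0 + 2\delta_1$ for stable curves of genus $2$, in which $\delta_0 = 0$ and $\deg \omega = p-1$, by \eqref{eqn:2.2}. \medskip

\noindent (b) The hyperelliptic involution acts as $-1$ on each $E_i$, with the node as origin. Since $p$ is odd, each of the six points of order $2$ on $E_1$ and $E_2$ lifts to a fixed section, and these sections account for all the Weierstrass points. At the node $uu' = t$ the involution is $(u,u') \mapsto (-u,-u')$. Hence, the quotient has as its special fiber two lines, carrying three of the $w_i$ each, and its node has smoothing parameter $t^2$. There is then a function $X$ on the generic fiber which reduces to a coordinate on one line, while $X/t^2$ reduces to a coordinate on the other. This is the required coordinate. \medskip

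\noindent (c) Consider the generic fiber near one of the singular fibers. A Weierstrass point $x$ specializes to a smooth point of the special fiber, lying on $E_i$, say, and so $v(x)$ specializes to $\Lie E_i$. The line $U$ specializes to neither $\Lie E_1$ nor $\Lie E_2$. Thus, the assertion holds at the generic point of $Q$, and hence on an open set.
\end{proof}

\subsection{Curves of type $[4,3,2]$.}

By Lemma \ref{lem:4}(b), each singular fiber determines one of the ten partitions of $\{1, \dots, 6\}$ into two triples. Number the $w_i$ so that $\{1,2,3\}, \{4,5,6\}$ is a partition which occurs least often. Let $\Sigma \subset Q$ be the set of singular fibers belonging to the other nine partitions. Then
\begin{equation}
n = \#\Sigma \ge \frac{9(p-1)}{2}.
\label{eqn:3.2}
\end{equation}
Let $\Lambda \subset k - \{0,1\}$ be the set of $\lambda$ for which $y^2 = x(x-1)(x-\lambda)$ is supersingular. It is well known that $\#\Lambda = (p-1)/2$. Write
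$$[z;a,b,c] = \frac{(z-a)(b-c)}{(z-c)(b-a)}.$$
Given $\lambda_0 \in \Lambda$, we define $z$ and $f$ in $\PP^1(k(Q))$ by
\begin{equation}
[z;w_1,w_2,w_3] = \lambda_0, \ \ f = [z;w_4,w_5,w_6].
\label{eqn:3.3}
\end{equation}

\begin{lem}
If $p \ge 5$, then $\lambda_0$ can be chosen so that $f: Q \rightarrow \PP^1$ is nonconstant and separable. At each point of $\Sigma$ this map takes one of the values $0, 1, \infty$, with multiplicity at least $2$.
\label{lem:5}
\end{lem}

\begin{proof}
Let $s \in \Sigma$. One of its triples contains two of $w_1,w_2,w_3$ and one of $w_4,w_5,w_6$. A permutation within these sets changes $\lambda_0$ and $f$ by linear fractional maps preserving $\{0,1,\infty\}$. For the local calculation we may therefore assume, by Lemma \ref{lem:4}(b), that $w_1, w_2, w_4$ lie in $t^2k[[t]]$ and that $w_3,w_5,w_6$ are units. \medskip

In the coordinate $X/t^2$ the points $w_1, w_2, w_3$ have distinct reductions, that of $w_3$ being $\infty$. Since $\lambda_0 \neq \infty$, it follows from \eqref{eqn:3.3} that $z \in t^2k[[t]]$. Hence,
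$$\operatorname{ord}_s f = \operatorname{ord}_s (z-w_4) \ge 2.$$
The residue of $z/t^2$ is an injective function of $\lambda_0$, so equality holds for all but at most one value of $\lambda_0$. As $\#\Lambda \ge 2$, we can choose $\lambda_0$ to give equality at one point of $\Sigma$. Then $f$ is nonconstant, and it is separable because $p \neq 2$.
\end{proof}

\begin{prop}
With $p \ge 5$ and $f$ as in Lemma \ref{lem:5}, there are at least $(p^2-1)/2$ points $s \in Q$ for which $f(s) \in \Lambda$ and $A_s$ is not superspecial.
\label{prop:3}
\end{prop}

\begin{proof}
Put $d = \deg f$ and $r = (p-1)/2 \ge 2$. Lemma \ref{lem:5} gives $3d \ge 2n$. By the Riemann--Hurwitz formula, the ramification indices satisfy $\sum (e_s-1) \le 2d-2$, even if there is wild ramification. The points of $\Sigma$ contribute at least $n$ to this sum, and they do not lie above $\Lambda$. Therefore,
\begin{align*}
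\# f^{-1}(\Lambda) &\ge rd - (2d-2-n) = (r-2)d + n + 2\\
&\ge \frac{p-2}{3}\,n + 2.
\end{align*}
There are $p^2+1$ superspecial points on $Q$, and they include the points of $\Sigma$. Thus, at most $p^2+1-n$ of them lie in $f^{-1}(\Lambda)$. By \eqref{eqn:3.2}, the number of remaining points of $f^{-1}(\Lambda)$ is at least
$$\frac{p+1}{3}\,n - (p^2-1) \ge \frac{p^2-1}{2}.$$
\end{proof}

\noindent {\bf Example.} For $p=7$ we have $\Lambda = \{2,4,6\}$. The pencil has $30$ singular fibers, so $n \ge 27$ and $d \ge 18$. The set $f^{-1}(\Lambda)$ has at least $47$ points, while there are at most $50-27 = 23$ superspecial points outside $\Sigma$. This leaves at least $24$ points $s$.

\begin{thm}
If $p \ge 5$, there is a smooth curve $X$ of genus $4$ and type $[4,3,2]$, for which the component of $Z_{[4,3,2]}$ through $J(X)$ is not contained in $\cT$.
\label{thm:4}
\end{thm}

\begin{proof}
Take $s_0$ as in Proposition \ref{prop:3}. The curve $C_{s_0}$ is smooth, since $A_{s_0}$ is not superspecial. The seven points $w_1, \dots, w_6, z$ are distinct at $s_0$, since $\Lambda$ does not contain $0$, $1$ or $\infty$. Move $z$ to $\infty$, and let $X$ be the smooth projective model of the Howe curve
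$$y_1^2 = (x-w_1)(x-w_2)(x-w_3), \ \ y_2^2 = (x-w_4)(x-w_5)(x-w_6).$$
This is a cover of $\PP^1$ with group $V = (\mathbb{Z}/2\mathbb{Z})^2$ and seven branch points, so it has genus $4$. Its three intermediate quotients are $C_{s_0}$ and two elliptic curves $E_1, E_2$. The latter have the Legendre parameters $\lambda_0$ and $f(s_0)$, and so are supersingular. The sum of the three pullback maps is an isogeny
\begin{equation}
E_1 \times E_2 \times A_{s_0} \longrightarrow J(X),
\label{eqn:3.4}
\end{equation}
under which the polarization of $J(X)$ pulls back to twice the product polarization. Its kernel $N$ is therefore killed by $2$. Hence,
$$J(X)[p] \cong E[p] \times E[p] \times A_{s_0}[p],$$
where $A_{s_0}$ has type $[2]$. This is the group scheme of type $[4,3,2]$; see the table for $g=4$ in \cite{Pr08}. \medskip

Since $\mathbf{A}[2]$ is constant, \eqref{eqn:3.4} extends to a family of principally polarized fourfolds
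$$(E_1 \times E_2 \times A_s)/N, \ \ s \in Q.$$
Near $s_0$ these have type $[4,3,2]$, and by Lemma \ref{lem:1} the Kodaira--Spencer class of the family is nonzero. The stratum $Z_{[4,3,2]}$ is a smooth curve, so this family parametrizes its formal germ $\hat Z \subset \Def(J(X))$. The group $V$ acts by signs on the three factors and trivially on $N$. Thus, $V$ acts on the whole family, and fixes $\hat Z$ pointwise. \medskip

Suppose that $\hat Z$ lies in $\cT$. The curve $X$ is bielliptic of genus $4$, so it is not hyperelliptic, by the Castelnuovo--Severi inequality. By the local and global Torelli theorems, $\Def(X)$ is then embedded $V$-equivariantly in $\Def(J(X))$ as the germ of $\cT$. We obtain a nonconstant deformation of $X$ over $\hat Z = \operatorname{Spf} k[[\varepsilon]]$ to which the action of $V$ extends. \medskip

The two elliptic quotients of this deformation are supersingular, so their Legendre parameters remain equal to $\lambda_0$ and $f(s_0)$. Its genus $2$ quotient has type $[2]$. The stratum of this type in $\cA_2$ is a smooth curve, for which $Q$ is an \'etale chart at $s_0$, by Lemma \ref{lem:1}. Hence, this quotient is $C_{s(\varepsilon)}$ for some arc with $s(0) = s_0$, and \eqref{eqn:3.3} yields
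$$f(s(\varepsilon)) = f(s_0).$$
Since $f$ is nonconstant, $s(\varepsilon)$ is constant. Then the seven branch points are constant, and so is the deformation of $X$. This contradiction completes the proof.
\end{proof}

\section{The strata of $\cM_4$.}

In this section we grant Theorem \ref{thm:C}. We will use repeatedly that if $Z \subset \cA_4$ is irreducible and not contained in $\cT$, then every component of $Z \cap \cT$ has dimension $\dim Z - 1$.

\subsection{Newton strata.}

\noindent {\it Proof of Theorem \ref{thm:A}.} \medskip

For $p=2$, the intersection $\cS_4 \cap \cT$ is pure of dimension $3$, by \cite{Dr24}. Assume that $p$ is odd. The prime-to-$p$ Hecke correspondences act transitively on the irreducible components of $\cS_4$. That is, for any two components $W_0$ and $W$ there is an irreducible variety, finite and surjective over both, on which the two families of abelian varieties are related by an isogeny of degree prime to $p$. See Karemaker and Yu \cite{KY24} and \cite[proof of Thm. 3.6]{KY26}, where this fact is used in the same way as here. \medskip

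Choose $W_0$ to contain a component of $\overline Z_{[4,3]}$, and let $W$ be arbitrary. Isogenies of degree prime to $p$ preserve the Ekedahl--Oort type, so
$$\dim (W \cap Z_{[4,3]}) = \dim (W_0 \cap Z_{[4,3]}) = 3.$$
Hence, $W$ also contains a component of $\overline Z_{[4,3]}$, and Theorem \ref{thm:C} gives $W \not\subset \cT$. By \eqref{eqn:1.1}, $\cS_4 \cap \cT$ is pure of dimension $3$, and so is its open subset $\cM_4^{ss}$. $\square$ \medskip

\noindent {\it Proof of Corollary \ref{cor:A}.} \medskip

A non-supersingular Newton stratum of $\cA_4$ is irreducible, by \cite{CO11}, and its closure contains $\cS_4$, by \cite{Oo01b}. By Theorem \ref{thm:A} it is not contained in $\cT$, which gives the assertion about codimensions. All the Newton strata of $\cM_4$ are nonempty, by \cite{Pr23}, and the three strata of $p$-rank $0$ in $\cA_4$ have the dimensions $6$, $5$ and $4$. $\square$

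\subsection{Ekedahl--Oort strata.}

\noindent {\it Proof of Theorem \ref{thm:B}.} \medskip

Let $X$ be the curve in Theorem \ref{thm:4}, put $x = J(X)$, and let $\ell$ be the component of $\overline Z_{[4,3,2]}$ through $x$. This component is unique, because the stratum is smooth. Since $\ell \not\subset \cT$, part (d) holds. \medskip

Next we claim that, for every $\mu \neq [4,3,2,1]$, the point $x$ lies in $\overline Z_\mu$ and every irreducible component of $\overline Z_\mu$ through $x$ contains $\ell$. The diagram of $\mu$ is contained in $[4,3,2]$, so $\ell \subset \overline Z_\mu$. If $\mu$ is not one of the types listed in Proposition \ref{prop:1}(b), then $Z_\mu$ is irreducible, by \cite[Thm. 11.5]{EG09}, and the claim follows. If $\mu = [4,3]$ or $[4,3,1]$, then a component through $x$ is the image of a quadric $Q$ or of a surface $D \subset Q$, as in Lemma \ref{lem:3}. A point $P$ above $x$ contains a line $u$ fixed by $\tau$. The Lagrangian planes containing $u$ form a projective line which lies in $D$ and passes through $P$. Its general point has type $[4,3,2]$, and by Lemma \ref{lem:1} it is not contracted in $\cA_4$, so its image is $\ell$. The case $\mu = [4,3,2]$ is clear. This proves the claim. \medskip

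(a) By the claim, no component of $\overline Z_\mu$ through $x$ lies in $\cT$. Hence,
\begin{equation}
\dim_x (\overline Z_\mu \cap \cT) = 9 - |\mu|, \ \ \mu \neq [4,3,2,1].
\label{eqn:4.1}
\end{equation}
The set $\overline Z_\mu - Z_\mu$ is a finite union of sets $\overline Z_\nu$ with $|\nu| > |\mu|$. Applying \eqref{eqn:4.1} to those which contain $x$, we see that their intersections with $\cT$ have smaller dimension at $x$. Thus, $Z_\mu \cap \cT$ meets every neighborhood of $x$. The points of $\cT$ near $x$ are Jacobians of smooth curves, and this proves (a). \medskip

(b) For $\mu = [4,3]$ this follows from Theorem \ref{thm:C}. For the other types with $|\mu| \le 7$, the set $\overline Z_\mu$ is irreducible and contains $\ell$, so it is not contained in $\cT$. \medskip

(c) We first note that $\cT$ is the zero set of a section of $\omega^8$. Over $\mathbb{C}$ the Schottky form, of weight $8$, is such a section, by Igusa's theorem \cite{Ig81}. Scale this form to have coprime integral Fourier coefficients. By the $q$-expansion principle \cite[Ch. V]{FC90}, it is then defined over $\mathbb{Z}$ and nonzero modulo every prime. The fibers of $\cA_4$ over $\mathbb{Z}$ are irreducible, so its divisor has no vertical component. Its zero set is therefore the closure of the Torelli locus of characteristic $0$. By the properness of the Torelli map over $\mathbb{Z}$, the fiber of this closure at $p$ is $\cT$. \medskip

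By Theorem \ref{thm:C} and \eqref{eqn:2.2}, this section pulls back on each quadric $Q$ to a nonzero section of $\cO_Q(8p-8)$. If it vanished on $D$, then Lemma \ref{lem:3} would give
$$p^2+1 \le 8p-8,$$
which is false for $p \ge 7$. Hence, no component of $\overline Z_{[4,3,1]}$ lies in $\cT$. This proves (c). $\square$ \medskip

\noindent {\bf Remark.} For $p=5$, equation \eqref{eqn:4.1} still shows that $\cM_4[4,3,1]$ has a component of dimension $1$. The degree comparison does not exclude components of dimension $2$ in this case.

\section{Proof of Theorem \ref{thm:C}.}

Let $(Y,\eta)$ be an $F$-pair of dimension $4$, with quadric $Q$. By Proposition \ref{prop:1}(b), we must show that the image of $Q$ is not contained in $\cT$. We begin by finding decomposable points on $Q$.

\begin{lem}
There is a line $u \subset \Lie Y$ such that, for every Lagrangian plane $P \supset u$,
\begin{equation}
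A_P \cong E^{(p)} \times B_P
\label{eqn:5.1}
\end{equation}
as a principally polarized abelian variety.
\label{lem:6}
\end{lem}

\begin{proof}
Consider the lattice $L = \operatorname{Hom}(E,Y)$ of rank $16$, with the positive definite form
$$(x,y)_\eta = x^t \eta y + y^t \eta x.$$
Let $\eta_0$ be the product polarization on $Y = E^4$. The trace form on the maximal order $\operatorname{End}(E)$ has determinant $p^2$, so $(\ ,\ )_{\eta_0}$ has determinant $p^8$. Write $\eta = \eta_0 \gamma$, where $\gamma \in \operatorname{End}(Y)$ has degree $p^4$. The degree is the reduced norm on $\operatorname{End}(Y) \otimes \mathbb{Q}$, and $L \otimes \mathbb{C}$ is the sum of two copies of the standard module of $\operatorname{End}(Y) \otimes \mathbb{C} \cong M_8(\mathbb{C})$. Thus, $\gamma$ has determinant $p^8$ on $L$. Since $(x,y)_\eta = (x,\gamma y)_{\eta_0}$, we find that
$$\det (\ ,\ )_\eta = p^{16}.$$
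By Lemma \ref{lem:2}(a), the form $p^{-1}(\ ,\ )_\eta$ is integral and even. Hence, it makes $L$ an even unimodular lattice of rank $16$. The theta series of such a lattice is the Eisenstein series $1+480q+\cdots$ of weight $8$, so $L$ has a root. In other words, there is a map $x: E \rightarrow Y$ with
$$x^t \eta x = p.$$

If $dx = 0$, then $x = x'F_E$, and Lemma \ref{lem:2}(a), applied to $x'$, shows that $p^2 \mid x^t \eta x$. Therefore, $u = dx(\Lie E)$ is a line. If $P \supset u$, then $\phi x$ has derivative zero, so $\phi x = jF_E$ for a map $j: E^{(p)} \rightarrow A_P$. Now
$$p = x^t \phi^t \phi x = F_E^t (j^tj) F_E = p \cdot j^tj.$$
Thus $j^tj = 1$, and the symmetric idempotent $jj^t$ gives the decomposition \eqref{eqn:5.1}.
\end{proof}

The planes $P \supset u$ form a projective line in $Q$. We distinguish two cases, according as some $B_P$ is indecomposable or all of them are decomposable.

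\subsection{The indecomposable case.}

\begin{prop}
If $B_P$ is indecomposable for some $P \supset u$, then the image of $Q$ is not contained in $\cT$.
\label{prop:4}
\end{prop}

\begin{proof}
By \cite{OU73}, $B_P$ is the Jacobian of a smooth curve $C$ of genus $3$. Let $e$ span $\Lie E^{(p)}$. By Lemma \ref{lem:2}(c), the plane $U$ has a basis
$$e+b_1, \ \ b_2,$$
where $b_1, b_2 \in \Lie B_P$ are linearly independent. By Lemma \ref{lem:1}, each tensor
$$\xi = \alpha\,(e+b_1) \otimes (e+b_1) + \beta\,\big((e+b_1) \otimes b_2 + b_2 \otimes (e+b_1)\big)$$
is the Kodaira--Spencer class of an arc in the smooth variety $Q$. For this tensor we have
$$\xi_{12} = e \otimes (\alpha b_1 + \beta b_2).$$
Suppose the image of $Q$ lies in $\cT$. Then Proposition \ref{prop:2} shows that, for every $(\alpha,\beta) \neq (0,0)$, the vector $\alpha b_1 + \beta b_2$ spans $v(x)$ for some $x \in C$. Hence, the canonical image of $C$ contains a line. This is impossible, since that image is a smooth plane quartic or a smooth conic.
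\end{proof}

\subsection{The decomposable case.}

\begin{lem}
If $B_P$ is decomposable for every $P \supset u$, then $(Y,\eta)$ is the product of two $F$-pairs of dimension $2$.
\label{lem:7}
\end{lem}

\begin{proof}
Choose $P \supset u$ with $\tau P \neq P$. Then $A_P$ is the polarized product of two elliptic curves and a supersingular surface $S$, and $S$ is not superspecial. By Proposition \ref{prop:1}(a), there are an $F$-pair $(Y_1,\eta_1)$ and an isogeny $\phi_1: Y_1 \rightarrow S$ of degree $p$ with $\phi_1^t \phi_1 = \eta_1$. The kernel of $\phi_1^t$ is the unique subgroup scheme $\alpha_p \subset S$. \medskip

Every homomorphism $S \rightarrow E$ kills this subgroup. Otherwise it would embed $S[p]$ in $E[p]$, since every nonzero subgroup scheme of $S[p]$ contains $\alpha_p$. Thus, if $j: S \rightarrow A_P$ is the inclusion, the map $\phi^t j: S \rightarrow Y^t \cong E^4$ factors through $\phi_1^t$. Taking duals gives
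$$j^t \phi = \phi_1 \pi, \ \ \pi: Y \rightarrow Y_1.$$
From $\phi \eta^{-1} \phi^t = 1$ and $j^tj = 1$ we obtain the identity of quasi-homomorphisms
\begin{equation}
\pi \eta^{-1} \pi^t = \eta_1^{-1}.
\label{eqn:5.2}
\end{equation}
The map $\pi^t \eta_1: Y_1 \rightarrow Y^t$ has derivative zero. By Lemma \ref{lem:2}(b), it equals $\eta i$ for a homomorphism $i: Y_1 \rightarrow Y$, and \eqref{eqn:5.2} gives $\pi i = 1$. Hence, $i\pi$ is an idempotent of $\operatorname{End}(Y)$ with two-dimensional image. It is fixed by the Rosati involution, since $\eta i \pi = \pi^t \eta_1 \pi$ is symmetric. Therefore, $(Y,\eta)$ is the polarized product of the image and the kernel of $i\pi$. Both factors are superspecial, and on each of them the kernel of the polarization is the kernel of Frobenius.
\end{proof}

In this case a comparison of tangent directions is not enough, and we also make use of an involution.

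\begin{prop}
If $(Y,\eta) = (Y_1,\eta_1) \times (Y_2,\eta_2)$ is a product of $F$-pairs of dimension $2$, then the image of $Q$ is not contained in $\cT$.
\label{prop:5}
\end{prop}

\begin{proof}
By Lemma \ref{lem:4}(c), we can choose lines $P_i \subset \Lie Y_i$ for which $A_{P_i} = J(C_i)$, where $C_i$ is smooth of genus $2$ and
\begin{equation}
U_{P_i} \neq v(x), \ \ \textrm{for every Weierstrass point} \ x \in C_i.
\label{eqn:5.3}
\end{equation}
Take a symplectic basis $e_i, f_i$ of $\Lie Y_i$ with $P_i = \langle e_i \rangle$, and consider the arc of Lagrangian planes
$$P(\varepsilon) = \langle e_1 + \varepsilon f_2, \ e_2 + \varepsilon f_1 \rangle.$$
Let $\mathbf{B}$ be the corresponding abelian scheme over $k[[\varepsilon]]$. Its special fiber is $J(C_1) \times J(C_2)$. The automorphism $(1,-1)$ of $(Y,\eta)$ carries $P(\varepsilon)$ to $P(-\varepsilon)$. Thus, if $\sigma$ is the automorphism $\varepsilon \mapsto -\varepsilon$, we get an isomorphism of principally polarized abelian schemes
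\begin{equation}
\iota: \mathbf{B} \longrightarrow \sigma^* \mathbf{B},
\label{eqn:5.4}
\end{equation}
which is $(1,-1)$ on the special fiber. \medskip

By Lemma \ref{lem:1}, the Kodaira--Spencer class $\xi$ of $\mathbf{B}$ is a nonzero element of $S^2(U_{P_1} \oplus U_{P_2})$. By \eqref{eqn:5.4}, the map $(1,-1)$ sends $\xi$ to $-\xi$. Hence, $\xi_{12}$ spans $U_{P_1} \otimes U_{P_2}$. \medskip

Suppose the image of $Q$ lies in $\cT$. By Proposition \ref{prop:2}, after a finite extension $\mathbf{B}$ is the Jacobian of a stable curve $\mathcal{C}$ with smooth generic fiber. Its special fiber is formed by gluing $C_1$ and $C_2$ at points $x_i$ with $v(x_i) = U_{P_i}$. By \eqref{eqn:5.3}, neither $x_1$ nor $x_2$ is a Weierstrass point. \medskip

Extend $\sigma$ to an algebraic closure of $k((\varepsilon))$. It preserves the valuation and acts trivially on the residue field $k$. By the strong form of Torelli's theorem, one of $\iota$ and $-\iota$ is induced by an isomorphism between the geometric generic fibers of $\mathcal{C}$ and $\sigma^*\mathcal{C}$. By the uniqueness of stable models, this isomorphism extends and specializes to an automorphism of $C_1 \cup C_2$, which induces $\pm(1,-1)$ on $J(C_1) \times J(C_2)$. Such an automorphism preserves each component, and so fixes $x_1$ and $x_2$. On one component $C_i$ it induces $-1$ on the Jacobian, and is therefore the hyperelliptic involution. But then $x_i$ is a Weierstrass point, which is a contradiction.
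\end{proof}

By Lemmas \ref{lem:6} and \ref{lem:7}, every $F$-pair of dimension $4$ satisfies the hypothesis of Proposition \ref{prop:4} or of Proposition \ref{prop:5}. This proves Theorem \ref{thm:C}, and completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\end{document}
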